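\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\sG}{\mathsf G}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Spectral rigidity of fractional Schr\"odinger operators]
{Spectral rigidity of the fractional Schr\"odinger operator with a periodic potential}
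\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R11, 35R30, 35P05, 35J10, 15A15}
\keywords{Fractional Schr\"odinger operator, Bloch variety, Inverse spectral problem, Dirac point}

\begin{abstract}
We ask how much of a periodic potential $V$ can be read from the dispersion relation of $(-\Delta)^{\sigma/2}+V$, $0<\sigma<2$. In two dimensions we prove that an arbitrarily small piece of any one band determines $\sigma$, and determines $V$ up to translation and inversion. This holds for every bounded real potential. In particular, a Dirac cone determines a honeycomb potential completely. In every dimension $d\geq2$ the potential is determined by the Floquet spectrum over an open set of quasimomenta, and by a piece of one band if $\sigma$ is irrational. For irrational $\sigma$ in the plane, one arc of one Fermi curve suffices, at any energy other than the mean of $V$. These three uniqueness statements all fail for $\sigma=2$. We also prove that the planar Bloch variety is irreducible modulo periodicity and that the spectrum is absolutely continuous.
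\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a lattice in $\R^d$, $d\geq2$. The subject of this paper is the dispersion relation of the fractional Schr\"odinger operator
\begin{equation}\label{eq:H}
H=(-\Delta)^{\frac\sigma2}+V(x),\qquad x\in\R^d,
\end{equation}
where $0<\sigma<2$ and $V$ is real, bounded and $\Lambda$-periodic. The fractional Schr\"odinger equation arises in quantum mechanics and in optics \cite{Laskin,Longhi}. For honeycomb potentials and $1<\sigma\leq2$, Xie and Zhu \cite{XZ} set up the Floquet--Bloch theory of \eqref{eq:H}. They extended the criterion of Fefferman and Weinstein \cite{FW} for Dirac points, and showed that wave packets at such a point obey a nonlinear Dirac equation.

The linear part of an envelope equation sees the medium only through the local shape of a band. One would like to know how much of the medium survives in this description. The bands do not change when $V_1$ is replaced by
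\begin{equation}\label{eq:equiv}
V_2(x)=V_1(x+a)\qquad\text{or}\qquad V_2(x)=V_1(-x+a),\qquad a\in\R^d .
\end{equation}
For $\sigma=2$ much more can be lost. If $m$ is a primitive vector of the dual lattice and $f$ runs through an isospectral torus of Hill's operator \cite{MT}, then all the potentials $f(m\cdot x)$ have the same bands. Such a torus can have infinite dimension.

We show that for $\sigma<2$ nothing except \eqref{eq:equiv} is lost. By Theorem \ref{thm:main}, each of the following data determines $V$ up to \eqref{eq:equiv}:
\begin{enumerate}
\item[(i)] all bands over an arbitrarily small open set of quasimomenta;
\item[(ii)] one band over such a set, if $d=2$ or $\sigma$ is irrational;
\item[(iii)] one arc of one Fermi curve, if $d=2$, $\sigma$ is irrational, and the energy is not the mean of $V$.
\end{enumerate}
No smoothness, smallness or genericity of $V$ is required. In the setting of \cite{XZ} with $\sigma<2$, it follows that the Taylor series of the Dirac cone determines both the honeycomb potential and the exponent (Corollary \ref{cor:dirac}). For (ii) in the plane we prove that the Bloch variety is irreducible modulo periodicity (Theorem \ref{thm:irr}).

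For $\sigma=2$ the multidimensional inverse Floquet problem goes back to Eskin, Ralston and Trubowitz \cite{ERT}; see \cite{Kuchment} for a survey. In view of the example above, uniqueness theorems there must restrict the potential. Thus Veliev \cite{Veliev} reconstructs a class of three-dimensional potentials from their band functions. Irreducibility of the Bloch variety of $-\Delta+V$ was proved by Kn\"orrer and Trubowitz \cite{KT} for $d=2$, and recently by Liu \cite{Liu} in all dimensions. In those works the Bloch operator is entire in the quasimomentum, which is not the case here. The idea that nonlocality makes an inverse problem more rigid is familiar from the fractional Calder\'on problem of Ghosh, Salo and Uhlmann \cite{GSU}. That problem uses exterior measurements, whereas our data are eigenvalues only. We know of no earlier uniqueness theorem for the bands of \eqref{eq:H}.

Our proofs use the branching of the symbol $|\xi|^\sigma$, which also underlies the classical anti-locality property \cite{SG}. In the Fourier basis the Bloch operator is a Toeplitz matrix plus the diagonal matrix with entries $|k+m|^\sigma$. A suitable loop of complex $k$ multiplies one of these entries by $e^{i\pi\sigma}$ and restores all the others. A determinant is affine in each diagonal entry, so these loops reveal every principal minor of the Toeplitz matrix. We then recover $V$ from the minors with the help of a theorem of Loewy \cite{Loewy}. We also borrow the complex quasimomenta of Thomas \cite{Thomas}, and the description of planar Fermi curves at infinity by sheets and handles \cite{KT,FKT}.

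Section \ref{sec:prelim} continues the Bloch operator to complex quasimomenta. Section \ref{sec:irr} proves irreducibility and Section \ref{sec:main} proves rigidity. The algebraic step is postponed to Section \ref{sec:minors}. Absolute continuity is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Floquet--Bloch theory}

Let $\Lambda^*=\{m: m\cdot\Lambda\subset2\pi\Z\}$ and $V(x)=\sum_{m\in\Lambda^*}v(m)e^{im\cdot x}$. The Toeplitz matrix $T=(v(m-n))_{m,n\in\Lambda^*}$ is self-adjoint on $\ell^2(\Lambda^*)$ and has norm $\|V\|_\infty$. The operator $H$ is the direct integral over $k\in\R^d/\Lambda^*$ of
\[
H(k)=\diag\big(|k+m|^\sigma\big)_{m\in\Lambda^*}+T .
\]
The eigenvalues $E_1(k)\leq E_2(k)\leq\cdots$ of $H(k)$ are the \emph{bands}. Comparison with $V=0$ gives $E_b(k)\sim Cb^{\sigma/d}$ as $b\to\infty$. For $d=2$, the \emph{Fermi curve} at energy $E$ is the set $\{k\in\R^2:E\in\spec H(k)\}$.

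We use two standard facts. First, every nonempty open set of quasimomenta contains a smaller one on which a given band has constant multiplicity and is real analytic. To see this, take a point outside $\Lambda^*$ where the multiplicity is least. Second, along a segment that misses $\Lambda^*$, all eigenvalues of $H(k)$ and an orthonormal basis of eigenvectors can be chosen real analytic. This is Rellich's theorem \cite[Theorem VII.3.9]{Kato}.

We denote the standard basis of $\ell^2(\Lambda^*)$ by $e_m$. For a matrix $A$, let $A[I,J]$ be the submatrix with rows $I$ and columns $J$. We write $A[I]=A[I,I]$ and $m^c=\Lambda^*\setminus\{m\}$. When two potentials $V_1,V_2$ are present, an index $j$ distinguishes the corresponding objects. We fix a constant $M\geq2\|V\|_\infty+1$ for all potentials under discussion.

\subsection{Complex quasimomenta}

For $k\in\C^d$ put $q_m(k)=(k+m)\cdot(k+m)$, and let $Q=\bigcup_m\{q_m=0\}$. On a bounded set, $\re q_m>0$ for all but finitely many $m$. Let $\X$ be the set of pairs $p=(k,(\ell_m)_{m\in\Lambda^*})$ such that $k\in\C^d\setminus Q$, $e^{\ell_m}=q_m(k)$, and all but finitely many $\ell_m$ are principal logarithms. This is a covering space of $\C^d\setminus Q$, and it does not depend on $\sigma$ or $V$. Its deck group is generated by the maps $\delta_m$, where $\delta_m$ adds $2\pi i$ to $\ell_m$.

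The quadrics $\{q_m=0\}$ are reduced, and no two have a common component. A small loop around a generic point of one of them therefore realizes $\delta_m$. Hence $\X$ is a connected complex manifold. We identify a real $k\notin\Lambda^*$ with the point of $\X$ at which all $\ell_m$ are real. These points form the \emph{real sheet}. A holomorphic function on a domain in $\X$ that vanishes on a nonempty open piece of the real sheet vanishes identically.

Define
\[
t_m(p)=e^{\sigma\ell_m/2},\qquad H(p)=\diag(t_m(p))+T,\qquad G(p,E)=(H(p)-E)^{-1}.
\]
Since $t_m/|m|^\sigma\to1$ locally uniformly, $H(p)$ is a holomorphic family with fixed domain and compact resolvent. It agrees with $H(k)$ on the real sheet. Its monodromy is
\begin{equation}\label{eq:mono}
H(\delta_mp)=H(p)+(\omega-1)\,t_m(p)\,e_me_m^*,\qquad \omega=e^{i\pi\sigma}\neq1 .
\end{equation}
The diagonal part of $H(p)$ is normal, so
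\begin{equation}\label{eq:incl}
E\in\spec H(p)\quad\Longrightarrow\quad |t_m(p)-E|\leq\|V\|_\infty\ \text{ for some }m .
\end{equation}
The \emph{Bloch variety} and the \emph{complex Fermi set} are
\[
\B=\{(p,E)\in\X\times\C: E\in\spec H(p)\},\qquad \F(E)=\{p\in\X:(p,E)\in\B\}.
\]

There are two symmetries. For $n\in\Lambda^*$ let $p+n=(k+n,(\ell_{m+n})_m)$. Then $H(p+n)$ is obtained from $H(p)$ by a shift of indices, and $G_{nn}(p,E)=G_{00}(p+n,E)$. Next, let $\bar p=(\bar k,(\bar\ell_m)_m)$. Then $H(\bar p)=H(p)^*$. Thus $\B$ is invariant under translations and under $(p,E)\mapsto(\bar p,\bar E)$.

\subsection{Local determinants}

Near any point of $\X\times\C$, the block $(H-E)[F^c]$ is invertible for all large finite sets $F\subset\Lambda^*$. Whenever it is invertible, put
\begin{equation}\label{eq:schur}
S_F=(H-E)[F]-T[F,F^c]\big((H-E)[F^c]\big)^{-1}T[F^c,F],\qquad D=\det S_F .
\end{equation}
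Locally $\B=\{D=0\}$, and $G[F]=S_F^{-1}$ off $\B$. Changing $F$ multiplies $D$ by a nowhere vanishing holomorphic function. Thus $\B$ is an analytic hypersurface. For real $k$ and $E$ we have $-\partial_ES_F\geq I$, so the order of a zero of $D(k,\cdot)$ is the multiplicity of the eigenvalue. For $m\in F$,
\begin{equation}\label{eq:affine}
D=A+t_mB,\qquad G_{mm}=\frac{B}{A+t_mB},
\end{equation}
where $A$ and $B$ do not involve $t_m$. The function $B$ vanishes exactly when $(H-E)[m^c]$ is not invertible. For the basic properties of analytic sets we refer to \cite{Chirka}.

\begin{lemma}\label{lem:thomas}
For every $E\in\C$, the set $\F(E)$ is a proper analytic subset of $\X$.
\end{lemma}

\begin{proof}
Following Thomas \cite{Thomas}, take $\eta\in\Lambda\setminus\{0\}$ and $\kappa\in\R^d$ with $\kappa\cdot\eta\in\pi+2\pi\Z$. At $k=\kappa+i\tau\eta$, $\tau>0$, we have
\begin{equation}\label{eq:thomas}
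|q_m|\geq|\im q_m|=2\tau|\eta\cdot(\kappa+m)|\geq2\pi\tau\qquad\text{for all }m .
\end{equation}
By \eqref{eq:incl}, no point above this $k$ belongs to $\F(E)$ when $\tau$ is large.
\end{proof}

\section{Linear Spectrum---Irreducibility of the Bloch Variety}\label{sec:irr}

In this section $d=2$. The following theorem says that, up to translations in $k$, all bands are analytic continuations of one another.

\begin{theorem}[Irreducibility]\label{thm:irr}
Let $d=2$, and let $Z$ be any irreducible component of $\B$. Then $\B=\bigcup_{n\in\Lambda^*}(Z+n)$. Moreover, the determinants $D$ vanish to first order along every component.
\end{theorem}

Identify $m\in\Lambda^*$ with $m_1+im_2$, and put $z=k_1+ik_2$ and $w=k_1-ik_2$. Then
\[
q_m=(z+m)(w+\bar m),\qquad |w-\bar z|=2|\im k| ,
\]
and conjugation sends $(z,w)$ to $(\bar w,\bar z)$. Choose $c>0$ so that distinct points of $\Lambda^*$ are at least $4c$ apart. Set
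\begin{align*}
W_R&=\{w:\ |w|\geq R,\ |w+\bar m|\geq c\text{ for all }m\},\\
\cS_R&=\{p\in\X:\ |z|\leq c/8,\ w\in W_R\}.
\end{align*}
Any two points of $W_R$ can be joined in $W_{R-2c}$, by making detours along the circles $|w+\bar m|=c$. Considering separately the cases $|m|\geq|w|/2$ and $|m|<|w|/2$, we find
\begin{equation}\label{eq:sheet}
|q_m|\geq c|w|/4\geq2|q_0|\qquad\text{on }\cS_R,\quad m\neq0 .
\end{equation}
Hence, for large $R$, the set $\cS_{R-2c}$ is contained in the open set
\[
\cO=\{p\in\X:\ |t_m-t_0|>2M\text{ for all }m\neq0\}.
\]
For $p\in\cO$ and $|E-t_0|\leq M$ we may take $F=\{0\}$ in \eqref{eq:schur}. This gives
\begin{equation}\label{eq:self}
D=t_0+v(0)-E-\Sigma,\qquad \Sigma=T[0,0^c]\big((H-E)[0^c]\big)^{-1}T[0^c,0],
\end{equation}
and $|v(0)|+|\Sigma|<M$. By Rouch\'e's theorem, $D(p,\cdot)$ has exactly one zero $\lambda_0(p)$ in the disc $|E-t_0|<M$. This zero is simple and depends holomorphically on $p\in\cO$.

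\begin{lemma}\label{lem:conn}
For large $R$, the set $\cS_R$ lies in a single connected component $\cO_*$ of $\cO$.
\end{lemma}

\begin{proof}
Any point of $\cS_R$ can be moved within $\cS_{R-2c}$ to the fibre of any other. It therefore suffices to join $p\in\cS_R$ to $\delta_mp$ in $\cO$. For $m=0$, let $z$ go once around the origin.

Let $m\neq0$. We first move $p$ and $\delta_mp$ along lifts of one path to points $p_\nu$ and $\delta_mp_\nu$. Here $z=z_0$ is unchanged, and $w=w_\nu\in W_R$ tends to infinity with $\nu$. Take a loop in $\C\setminus\Lambda^*$, based at $z_0$, that winds once around $-m$ and zero times around every other lattice point. With $w=w_\nu$ fixed, this loop takes $p_\nu$ to $\delta_mp_\nu$. Lift it to a path $\gamma$ in the universal cover of $\C\setminus\Lambda^*$, and let $N$ be a connected, relatively compact, open neighbourhood of $\gamma$.

The ratios $g_{\nu,n}=t_n/t_0$, $n\neq0$, are holomorphic functions on $N$. On $N$, $|z+n|$ is comparable to $1+|n|$ uniformly in $n$, and $|t_0|\to\infty$ uniformly as $\nu\to\infty$. If $|g_{\nu,n}|\leq2$ somewhere on $N$, then
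\[
(1+|n|)\,|w_\nu+\bar n|\leq C|w_\nu| .
\]
This forces $|n|\leq2C$ or $|w_\nu+\bar n|\leq2C$. So the number of such $n$ is bounded independently of $\nu$, and the corresponding functions $g_{\nu,n}$ are uniformly bounded on $N$.

Along a subsequence, these functions converge locally uniformly to finitely many holomorphic functions. By \eqref{eq:sheet}, each limit has modulus at least $2^{\sigma/2}$ at both endpoints of $\gamma$. Hence the limits take the value $1$ only on a discrete set that misses the endpoints. Replace $\gamma$ by a path in $N$ with the same endpoints that avoids this set. There is then $\varepsilon>0$ such that $|t_n-t_0|\geq\varepsilon|t_0|>2M$ on the new path, for all $n\neq0$ and all large $\nu$ in the subsequence. This path lies in $\cO$.
\end{proof}

\begin{lemma}\label{lem:max}
Let $Y\subset\X$ be a nonempty closed analytic set without isolated points. Then $\im k$ is unbounded on $Y$.
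\end{lemma}

\begin{proof}
Suppose not, and put
\[
\phi=-\re(k\cdot k)+\tfrac12|k|^2=-\tfrac12|\re k|^2+\tfrac32|\im k|^2 .
\]
Fix $y_0\in Y$. Choose $\rho$ so that $\phi<\phi(y_0)-1$ at all points of $Y$ with $|k|\geq\rho$. Let $F$ be the finite set of $m$ for which $q_m$ has a zero in the ball $|k|\leq\rho+1$, and let $\phi_\varepsilon=\phi+\varepsilon\sum_{m\in F}\log|q_m|$. For small $\varepsilon>0$, the set
\[
Y'=\{y\in Y:\ |k|\leq\rho+1,\ \phi_\varepsilon(y)\geq\phi_\varepsilon(y_0)\}
\]
lies above a compact subset of $\{|k|\leq\rho\}\setminus Q$. Let $r\in(0,1)$ be less than the distance from this compact set to $Q$.

Take $y\in Y'$ above $k_*$. The closed ball $|k-k_*|\leq r$ lifts to a neighbourhood of $y$, on which $\phi_\varepsilon-\frac12|k-k_*|^2$ is pluriharmonic. The maximum principle on $Y$ gives a point $y'\in Y$ on the boundary of this neighbourhood with $\phi_\varepsilon(y')\geq\phi_\varepsilon(y)+r^2/2$. Then $y'\in Y'$. Iteration contradicts the fact that $\phi_\varepsilon$ is bounded above on $Y'$.
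\end{proof}

\begin{lemma}\label{lem:reach}
Let $Y\subset\F(E)$ be as in Lemma \ref{lem:max} and connected, and let $R$ be given. There is $n\in\Lambda^*$ such that either $Y+n$ contains a point of $\cS_R$ with $|t_0-E|<M$, or $\overline Y+n$ contains a point of $\cS_R$ with $|t_0-\bar E|<M$. Here $\overline Y$ is the conjugate of $Y$.
\end{lemma}

\begin{proof}
At each point of $Y$, \eqref{eq:incl} gives an $n$ with $|t_n-E|<M$. Hence $|z+n||w+\bar n|\leq(|E|+M)^{2/\sigma}$. Also $|z+n|+|w+\bar n|\geq L$, where $L=2|\im k|$. If $L\geq L_0$ with $L_0$ large, one of the two factors is therefore at most $c/8$ and the other is at least $R$.

Suppose that the conclusion fails. Then every point of $Y$ with $L\geq L_0$ lies above one of the bidiscs $\{|z+n|\leq c,\ |w+\bar n'|\leq c\}$, $n,n'\in\Lambda^*$. These bidiscs are disjoint and locally finite, and $L$ varies by at most $4c$ on each. If $Y$ has a point with $L>L_0+4c$, the part of $Y$ above the corresponding bidisc is open and closed in $Y$, and so equals $Y$. In either case $L$ is bounded on $Y$, contrary to Lemma \ref{lem:max}.
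\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irr}]
Let $Z_0$ be the irreducible component of $\B$ that contains the graph of $\lambda_0$ over $\cO_*$. Near each point of this graph, $\B$ coincides with the graph and $D$ vanishes to first order.

Let $Z$ be any component, and let $E$ be an energy attained on $Z$. Since $\dim Z=2$, the slice $\{p:(p,E)\in Z\}$ has no isolated points. Apply Lemma \ref{lem:reach} to a connected component of this slice, and use Lemma \ref{lem:conn}. We find that $Z+n$ or $\overline Z+n$ meets the graph of $\lambda_0$ over $\cO_*$, and hence equals $Z_0$.

The component that contains the complexification of a real analytic piece of a band is its own conjugate. So $\overline{Z_0}=Z_0$, and every component is a translate of $Z_0$. The order of vanishing of $D$ is constant along a component and invariant under translations, so it equals one.
\end{proof}

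\section{Inverse Problem---Rigidity of the Potential}\label{sec:main}

We can now state the main result.

\begin{theorem}[Spectral rigidity]\label{thm:main}
Let $d\geq2$ and $0<\sigma<2$, and let $V_1,V_2\in L^\infty(\R^d/\Lambda;\R)$. Assume one of the following.
\begin{enumerate}
\item[(i)] $E_b(k;V_1)=E_b(k;V_2)$ for all $b$ and all $k$ in a nonempty open set.
\item[(ii)] Either $d=2$ or $\sigma$ is irrational, and there are $b_1,b_2$ such that $E_{b_1}(k;V_1)=E_{b_2}(k;V_2)$ for all $k$ in a nonempty open set.
\item[(iii)] $d=2$, $\sigma$ is irrational, and the two Fermi curves at some real energy $E\neq v_1(0)$ have an arc in common.
\end{enumerate}
Then $V_1$ and $V_2$ are related by \eqref{eq:equiv}. If $d=2$ and the equality in \textup{(ii)} holds for operators with exponents $\sigma_1,\sigma_2\in(0,2)$, then also $\sigma_1=\sigma_2$.
\end{theorem}

\begin{remark}
We do not know whether (ii) suffices for rational $\sigma$ when $d\geq3$. Nor do we know whether (iii) suffices for rational $\sigma$ or at $E=v_1(0)$. No stability estimate is claimed.
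\end{remark}

Recall that a honeycomb potential is periodic for the hexagonal lattice, even, and invariant under the rotation $\mathcal R$ by $2\pi/3$. Let $E_\pm(k)$ be two bands that meet at a Dirac point over the vertex $K$ of the Brillouin zone, as in \cite[Theorem 3.1]{XZ}. The functions $E_++E_-$ and $E_+E_-$ are real analytic near $K$. They are the trace and the determinant of the effective $2\times2$ symbol, whose first-order term is the Dirac symbol.

\begin{corollary}\label{cor:dirac}
Let $V_1,V_2$ be honeycomb potentials and let $\sigma_1,\sigma_2\in(0,2)$. Suppose that both operators $(-\Delta)^{\sigma_j/2}+V_j$ have a Dirac point over $K$, and that the Taylor series of $E_++E_-$ and of $E_+E_-$ at $K$ are the same for both. Then $\sigma_1=\sigma_2$ and $V_1=V_2$.
\end{corollary}

\begin{proof}
The upper bands agree near $K$. By Theorem \ref{thm:main} and evenness, $\sigma_1=\sigma_2$ and $V_2=V_1(\cdot+a)$. Since $V_2$ is also even and $\mathcal R$-invariant, $2a$ and $(1-\mathcal R^{-1})a$ are periods of $V_1$. So is $(1-\mathcal R)(1-\mathcal R^{-1})a=3a$, and hence so is $a$.
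\end{proof}

\subsection{Reduction to one entry of the resolvent}

The following algebraic fact is proved in Section \ref{sec:minors}.

\begin{proposition}\label{prop:minors}
If $\det T_1[I]=\det T_2[I]$ for every finite $I\subset\Lambda^*$, then \eqref{eq:equiv} holds.
\end{proposition}

We shall use repeatedly that the principal minors of a finite matrix $A$ determine those of $A$ plus a given diagonal matrix. By Jacobi's formula they also determine those of $A^{-1}$.

\begin{proposition}\label{prop:green}
Let $E\in\R$ and $n\in\Lambda^*$. Suppose that $G^{(1)}_{nn}(\cdot,E)$ and $G^{(2)}_{nn}(\cdot,E)$ are defined and equal on a nonempty open subset of $\X$ or of the real sheet. Then \eqref{eq:equiv} holds.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:thomas}, the set $\mathcal U=\X\setminus(\F_1(E)\cup\F_2(E))$ is connected. It is also invariant under translations. Analytic continuation and translation give
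\begin{equation}\label{eq:diagG}
G^{(1)}_{mm}(p,E)=G^{(2)}_{mm}(p,E)\qquad\text{for all }p\in\mathcal U,\ m\in\Lambda^* .
\end{equation}
For finite $J\subset\Lambda^*$ put $\delta_J=\prod_{m\in J}\delta_m$. The real $k$ with $\delta_Jk\notin\mathcal U$ form a nowhere dense set. By Baire's theorem we can fix a real $k$ such that $\delta_Jk\in\mathcal U$ for all finite $J$.

Write $t_m=t_m(k)>0$ and $G_j=G^{(j)}(k,E)$. By \eqref{eq:mono}, the determinant of the finite rank perturbation $H_j(\delta_Jk)-H_j(k)$ is
\begin{equation}\label{eq:expand}
\Delta_j(J)=\det\Big(I+(\omega-1)\sum_{m\in J}t_me_me_m^*G_j\Big)
=\sum_{I\subset J}(\omega-1)^{|I|}\Big(\prod_{m\in I}t_m\Big)\det G_j[I].
\end{equation}
Perturbation determinants are multiplicative, so for $m\notin J$
\[
\Delta_j(J\cup\{m\})=\Delta_j(J)\Big(1+(\omega-1)t_m\,G^{(j)}_{mm}(\delta_Jk,E)\Big).
\]
By \eqref{eq:diagG}, $\Delta_1(J)=\Delta_2(J)$ for all $J$. Since $\omega\neq1$, induction on $|J|$ in \eqref{eq:expand} shows that $G_1$ and $G_2$ have the same principal minors.

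For large $F$, the matrices $S_F^{(j)}=G_j[F]^{-1}$ then have the same principal minors. Fix $I$ and let $F$ increase to $\Lambda^*$. The norm of $((H_j(k)-E)[F^c])^{-1}$ tends to zero, so $S^{(j)}_F[I]\to(H_j(k)-E)[I]$. After subtracting the common diagonal matrix $\diag(t_m-E)$, we can apply Proposition \ref{prop:minors}.
\end{proof}

\subsection{Recovery from all bands}

Assume (i), and fix an integer $\nu>d/\sigma$. The resolvent belongs to the Schatten class of order $\nu$ and is holomorphic with values in that class. Thus $\tr G^{(j)}(p,E)^\nu$ is holomorphic off $\B_j$. The two traces agree for $k$ in an open piece of the real sheet and $E<-M$. Hence they agree everywhere off $\B_1\cup\B_2$.

Fix a real $k\notin\Lambda^*$. For large negative $E$ put $\Delta_j(E)=1+(\omega-1)|k|^\sigma G^{(j)}_{00}(k,E)$. This is the perturbation determinant of the pair $H_j(\delta_0k)$, $H_j(k)$. Therefore
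\[
\partial_E^\nu\log\Delta_j(E)=(\nu-1)!\,\Big(\tr G^{(j)}(k,E)^\nu-\tr G^{(j)}(\delta_0k,E)^\nu\Big).
\]
It follows that $\log\Delta_1-\log\Delta_2$ is a polynomial in $E$. It tends to zero as $E\to-\infty$, so it vanishes. Thus $G^{(1)}_{00}(k,E)=G^{(2)}_{00}(k,E)$ for large negative $E$, and by analyticity for all $E<-M$. Proposition \ref{prop:green} proves the theorem in case (i). \qed

\subsection{Recovery from one band in the plane}

Assume (ii) with $d=2$, and allow two exponents $\sigma_1,\sigma_2$. On a smaller open set the common band is real analytic. The graph of its complexification lies in $\B_1\cap\B_2$, so $\B_1$ and $\B_2$ share an irreducible component. By Theorem \ref{thm:irr}, $\B_1=\B_2$, and locally $D_1/D_2$ is holomorphic and nowhere zero. Hence $H_1(k)$ and $H_2(k)$ have the same eigenvalues, with multiplicity, for all real $k\notin\Lambda^*$. The growth of the eigenvalues gives $\sigma_1=\sigma_2$, and case (i) applies. \qed

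\subsection{Recovery from one band for irrational exponents}

For irrational $\sigma$ it is enough to follow the common eigenvalue to a single branch point.

\begin{lemma}\label{lem:puiseux}
Let $A_1,B_1,A_2,B_2,h$ be holomorphic near $0\in\C^2$, with $h(0)\neq0$, and let $\gamma>0$ be irrational. Let $x(s)$ be continuous for small $s\geq0$, with $x(0)=0$. Suppose that
\[
A_j+h\,s^\gamma B_j=0\quad\text{at }(s,x(s)),\qquad j=1,2,
\]
and that $B_1(s,x(s))\neq0$ for arbitrarily small $s>0$. Then $A_1B_2\equiv A_2B_1$.
\end{lemma}

\begin{proof}
The function $A_1B_2-A_2B_1$ vanishes at $(s,x(s))$. If it is not identically zero, the theorems of Weierstrass and Puiseux show that $x(s)$ is a convergent series in $s^{1/N}$ for some integer $N$. Then $s^\gamma=-A_1/(hB_1)$, evaluated at $(s,x(s))$, has a rational leading exponent. This is impossible.
\end{proof}

Assume (ii) with $\sigma$ irrational. Shrink the open set $U$ so that the common band is real analytic and has constant multiplicity for $V_1$. At some point of $U$, some $e_m$ is not orthogonal to the corresponding eigenspace of $H_1(k)$. After translating and shrinking $U$, we may assume that this holds for $e_0$ throughout $U$.

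Fix $k\in U$ such that $sk\notin\Lambda^*$ for $0<s\leq1$. Such $k$ are dense in $U$. By Rellich's theorem, the common band extends from $s$ near $1$ to a real analytic function $\lambda(s)$ on $(0,1]$ that is an eigenvalue of both $H_1(sk)$ and $H_2(sk)$. Moreover, $H_1(sk)$ has a real analytic normalized eigenvector $u(s)$ for $\lambda(s)$ with $u_0\not\equiv0$. We have
\[
|\lambda'(s)|=\Big|\sum_m|u_m(s)|^2\,\frac{d}{ds}|sk+m|^\sigma\Big|\leq C\big(s^{\sigma-1}+1+|\lambda(s)|\big).
\]
By Gronwall's inequality, $\lambda(s)$ has a finite limit $\lambda(0)$.

The entries $t_m(sk)$ with $m\neq0$ extend holomorphically to $s$ near $0$, while $t_0=|k|^\sigma s^\sigma$. Hence in \eqref{eq:affine}, with $m=0$, the functions $A_j,B_j$ are holomorphic in $(s,E)$ near $(0,\lambda(0))$. The function $B_1$ is nonzero for real $s$ and nonreal $E$.

Divide $A_1$ and $B_1$ by their greatest common divisor as germs. This preserves the formula for $G^{(1)}_{00}$, and the new germs have no common zero except possibly $(0,\lambda(0))$. Whenever $u_0(s)\neq0$, the function $G^{(1)}_{00}(sk,\cdot)$ has a pole at $\lambda(s)$. By continuity, $A_1+t_0B_1=0$ at $(s,\lambda(s))$ for all small $s>0$, and therefore $B_1\neq0$ there. Also $A_2+t_0B_2=0$ at these points.

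Lemma \ref{lem:puiseux} gives $A_1B_2\equiv A_2B_1$. Thus $G^{(1)}_{00}(sk,E)=G^{(2)}_{00}(sk,E)$ for small $s>0$ and nonreal $E$ near $\lambda(0)$. By analyticity, first in $E$ and then in $s$, the equality holds at $s=1$ for all $E<-M$. By density it holds for all $k\in U$, and Proposition \ref{prop:green} applies. \qed

\subsection{Recovery from one Fermi arc}

Assume (iii), and put $\mu=E-v_1(0)\neq0$. By Lemma \ref{lem:thomas}, the curves $\F_1(E)$ and $\F_2(E)$ share an irreducible component $Y$ that contains uncountably many points of the real sheet. Two distinct irreducible curves meet in a countable set, so $\overline Y=Y$. We use the notation of Section \ref{sec:irr}.

\smallskip
\emph{Step 1. A sheet of $Y$ at infinity.} Fix $R$ large. By Lemma \ref{lem:reach}, after a translation $Y$ contains a point of $\cS_R$. On $\cS_{R-2c}$, \eqref{eq:sheet} shows that $((H_1-E)[0^c])^{-1}=O(|w|^{-\sigma/2})$, uniformly over the choice of logarithms. By \eqref{eq:self}, the equation of $\F_1(E)$ there is
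\begin{equation}\label{eq:fermi}
e^{\sigma\ell_0/2}=\mu+\Sigma,\qquad \Sigma=O(|w|^{-\sigma/2}).
\end{equation}
Use $(\ell_0,w)$ as coordinates, so that $z=e^{\ell_0}/w$. At our point, $\ell_0$ is close to a solution $\ell_*$ of $e^{\sigma\ell_*/2}=\mu$. By Rouch\'e's theorem, \eqref{eq:fermi} has exactly one root $\ell_0$ in a fixed small disc about $\ell_*$, and this root is simple. It continues holomorphically along every path in $W_{R-2c}$, and the resulting points remain in $Y$.

Along this sheet $t_0\to\mu$ as $w\to\infty$. Since $Y\subset\F_2(E)$, the same estimate gives $t_0\to E-v_2(0)$. So $v_1(0)=v_2(0)$, and the hypotheses are symmetric in the two potentials. If both are constant we are done. Otherwise we may assume that $V_1$ is not constant.

\smallskip
\emph{Step 2. Choice of a distant index.} Let $Y_n$ be the set of points of $Y$ at which $(H_1-E)[n^c]$ is not invertible. Each $Y_n$ is either discrete or all of $Y$, and $Y_0$ is discrete by Step 1. We claim that $Y_n$ is discrete for infinitely many $n$.

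Suppose instead that $Y_n=Y$ for all $n$ outside a finite set $F$. On $Y\setminus Y_0$, the kernel of $H_1-E$ is spanned by the holomorphic vector
\[
u=e_0-\big((H_1-E)[0^c]\big)^{-1}T_1[0^c,0].
\]
Consider a real point of $Y\setminus Y_0$ and an index $n\notin F$. There is $f\neq0$ with $f_n=0$ and $(H_1-E)f=\beta e_n$ for some $\beta$. Pairing with $u$ gives $\beta\bar u_n=0$. If $u_n\neq0$, then $\beta=0$ and $f$ is a multiple of $u$, which contradicts $f_n=0$. So $u_n=0$ at uncountably many points, and hence on all of $Y\setminus Y_0$.

The eigenvalue equation now gives $(T_1u)_n=0$ for $n\notin F$. On the sheet of Step 1, $u\to e_0$ as $w\to\infty$, so $v_1(n)=0$ for $n\notin F$. Thus both $u$ and $v_1$ have finite support. Fix a point of $Y\setminus Y_0$. Let $m$ and $m'$ maximize a generic linear functional on the supports of $u$ and $v_1$, respectively. The functional is positive at $m'$, because $V_1$ is real and not constant. Then $u_{m+m'}=0$ but $(T_1u)_{m+m'}=v_1(m')u_m\neq0$. This contradicts the eigenvalue equation and proves the claim.

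\smallskip
\emph{Step 3. Approach to a branch point.} Take a large $n$ for which $Y_n$ is discrete. Follow the sheet to the circle $|w+\bar n|=c$, and go around this circle until $t_n/\mu$ is real and negative. Then let $w+\bar n=se^{i\theta}$, with $\theta$ fixed and $s$ decreasing from $c$ to $0$.

Along this segment, and for $|z|\leq c/8$, we have $\re(t_n/\mu)\leq0$, so that $|t_n-\mu|\geq|\mu|$. We also have $|q_m|\geq c|n|/2$ for $m\neq0,n$. Block inversion gives, uniformly as $n\to\infty$,
\[
\big((H_1-E)[0^c]\big)^{-1}=\frac{e_ne_n^*}{t_n-\mu}+o(1),\qquad
\Sigma=\frac{|v_1(n)|^2}{t_n-\mu}+o(1)=o(1).
\]
Hence the root $\ell_0$ near $\ell_*$ continues along the whole segment and converges as $s\to0$. We obtain a path in $Y$ whose projection ends at a point $(z_*,-\bar n)$ with $0<|z_*|\leq c/8$.

At this point only $q_n$ vanishes. In the coordinates $s=e^{-i\theta}(w+\bar n)$ and $x=z-z_*$, the entries $t_m$ with $m\neq n$ are holomorphic, and $t_n=h\,s^{\sigma/2}$ with $h$ holomorphic and nonzero. Write $D_j=A_j+t_nB_j$ as in \eqref{eq:affine}. Both $D_j$ vanish on the path, while $B_1$ vanishes only at countably many of its points. By Lemma \ref{lem:puiseux}, $A_1B_2\equiv A_2B_1$. So $G^{(1)}_{nn}(\cdot,E)=G^{(2)}_{nn}(\cdot,E)$ on an open subset of $\X$, and Proposition \ref{prop:green} completes the proof of Theorem \ref{thm:main}. \qed

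\section{Principal Minors of Toeplitz Matrices}\label{sec:minors}

It remains to prove Proposition \ref{prop:minors}. We use the following theorem of Loewy \cite{Loewy}.

\begin{theorem}[Loewy]\label{thm:loewy}
Let $A,B$ be $N\times N$ matrices over a field, $N\geq4$, with equal corresponding principal minors of all orders. Suppose that $A$ is irreducible. Suppose also that, for every partition of the indices into sets $I,J$ with $|I|,|J|\geq2$, one of $A[I,J]$ and $A[J,I]$ has rank at least two. Then $B$ or $B^t$ is diagonally similar to $A$.
\end{theorem}

The minors of orders one and two give $v_1(0)=v_2(0)$ and $|v_1|=|v_2|$. Let $\cN=\{m\neq0:v_1(m)\neq0\}$, which we may assume is not empty. Let $\Gamma\cong\Z^r$ be the group generated by $\cN$, and restrict all matrices to $\Gamma$. Note that $\cN=-\cN$.

A \emph{cut} of $T$ is a partition $\Gamma=I\sqcup J$ with $|I|,|J|\geq2$ and $\rank T[I,J]\leq1$. Since $T$ is Hermitian, this notion is symmetric in $I$ and $J$. We call $V$ \emph{exceptional} if $\Gamma=\Z g$ and
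\begin{equation}\label{eq:exc}
v(jg)=\alpha\beta^{\,j-1}\quad\text{for all }j\geq1,\qquad \alpha\neq0,
\end{equation}
where $0^0=1$.

\subsection{Classification of cuts}

\begin{lemma}\label{lem:cut}
If $T$ has a cut, then $V$ is exceptional.
\end{lemma}

\begin{proof}
The block $T[I,J]$ is bounded and has rank at most one, so its entries are square summable. Hence, for $m\in\cN$, only finitely many pairs $(x,y)\in I\times J$ satisfy $x-y=\pm m$. The sets $I$ and $I+m$ thus differ by a finite set for all $m\in\cN$, and so for all $m\in\Gamma$. If $r\geq2$, the complement of a large box in $\Z^r$ is connected, so $I$ or $J$ is finite. If $r=1$, the only other possibility is that $I$ and $J$ are opposite half-lines up to finite sets.

\emph{Suppose that $I$ and $\cN$ are finite.} Order $\Gamma$ by a generic linear functional. Put $m=\max\cN$, $x_+=\max I$ and $x_-=\min I$. The points $y_\pm=x_\pm\pm m$ lie in $J$. The submatrix with rows $x_\pm$ and columns $y_\pm$ is diagonal and invertible, a contradiction.

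\emph{Suppose that $I$ is finite and $\cN$ is infinite.} Any two rows of $T[I,J]$ are nonzero and proportional. So there are $g\neq0$ and $\gamma\neq0$ with $v(n+g)=\gamma v(n)$ for all but finitely many $n$. Since $v(-n)=\overline{v(n)}$, we also have $v(n)=\bar\gamma v(n+g)$ for all but finitely many $n$. Hence $|\gamma|=1$. Then $|v|$ is a nonzero constant on some infinite arithmetic progression, which contradicts $v\in\ell^2$.

\emph{Suppose that $\Gamma=\Z$, $I$ is bounded above and $J$ is bounded below.} For each $j\geq1$, every residue class modulo $j$ contains some $x\in I$ with $x+j\in J$.

If $\cN$ is finite, let $m=\max\cN$ and $x_+=\max I$. The column $x_++m$ of $T[I,J]$ has a single nonzero entry, in row $x_+$. Since the rank is one, all other rows vanish. The preceding observation, with $j=m$, then forces $m=1$. This is \eqref{eq:exc} with $\beta=0$.

If $\cN$ is infinite, the rank condition gives $v(j)v(j+2)=v(j+1)^2$ for all large $j$. Hence $v(j)=\alpha\beta^{j-1}\neq0$ for all large $j$. Given $x\in I$ and $y\in J$, take $x'\in I$ very negative and $y'\in J$ very positive. The identity
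\[
v(y-x)\,v(y'-x')=v(y'-x)\,v(y-x')
\]
gives $v(y-x)=\alpha\beta^{y-x-1}$. Every $j\geq1$ is such a difference $y-x$, so \eqref{eq:exc} holds.
\end{proof}

\subsection{A generating function for walks}

Finite sections of $T$ need not satisfy the hypotheses of Theorem \ref{thm:loewy}. We therefore add an indeterminate diagonal and invert, a device familiar from the finite-dimensional theory \cite{HL}. Consider the integral domain of formal power series in commuting variables $y_m$, $m\in\Gamma$. Put
\[
\sG_{ab}=\sum_{N\geq0}\ \sum_{a=m_0,m_1,\dots,m_N=b}y_{m_0}T_{m_0m_1}y_{m_1}\cdots T_{m_{N-1}m_N}y_{m_N}.
\]
Each monomial receives finitely many contributions. We record four properties.
\begin{enumerate}
\item[(a)] The matrices $\sG^{(1)}$ and $\sG^{(2)}$ have the same principal minors. Indeed, if $y_m$ is set to zero outside a finite set $F$, then $\sG[F]=(\diag(y_m^{-1})-T[F])^{-1}$.
\item[(b)] Every entry $\sG_{ab}$ is nonzero. A shortest path from $a$ to $b$ with steps in $\cN$ is the only walk with nonzero weight that contributes to its monomial.
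\item[(c)] For $a\neq b$, we have $\sG_{ab}=y_ay_b\,(T_{ab}+\text{terms of positive degree})$.
\item[(d)] The derivation $\partial_e=y_e^2\,\partial/\partial y_e$ satisfies $\partial_e\sG_{ab}=\sG_{ae}\sG_{eb}$. To see this, split a walk at a marked visit to $e$.
\end{enumerate}

\begin{lemma}\label{lem:nocut}
If $T$ has no cut, then $\sG_{ab}\sG_{a'b'}\neq\sG_{ab'}\sG_{a'b}$ for all distinct $a,a',b,b'\in\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $I,J\subset\Gamma$ are disjoint and that $\sG[I,J]$ has rank one. Fix $a\in I$, $b\in J$ and $e\notin I\cup J$. For $x\in I$ and $x'\in J$, apply $\partial_e$ to the identity $\sG_{ab}\sG_{xx'}=\sG_{ax'}\sG_{xb}$. Multiplying by $\sG_{ab}$ and using the identity once more, we get
\[
\big(\sG_{ab}\sG_{xe}-\sG_{ae}\sG_{xb}\big)\big(\sG_{ab}\sG_{ex'}-\sG_{ax'}\sG_{eb}\big)=0 .
\]
Either the first factor vanishes for all $x\in I$, or the second vanishes for all $x'\in J$. By (b), we can therefore add $e$ to $J$ or to $I$ without raising the rank.

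If the conclusion fails, start from $I=\{a,a'\}$ and $J=\{b,b'\}$, and add the remaining points of $\Gamma$ one at a time. We obtain a partition of $\Gamma$ with $\rank\sG[I,J]=1$. By (c), the terms of lowest degree in the $2\times2$ minors give $\rank T[I,J]\leq1$. So $T$ has a cut.
\end{proof}

\subsection{Proof of Proposition \ref{prop:minors}}

Suppose first that one of the potentials, say $V_1$, is not exceptional. By (a), (b) and Lemmas \ref{lem:cut} and \ref{lem:nocut}, Theorem \ref{thm:loewy} applies over the field of fractions to $\sG^{(1)}[F]$ and $\sG^{(2)}[F]$, for every finite $F\subset\Gamma$ with $|F|\geq4$. One of its two alternatives holds for a sequence of sets that exhausts $\Gamma$, and hence for all $F$. Transposition corresponds to the inversion $x\mapsto-x$. So we may assume that $\sG^{(1)}[F]$ and $\sG^{(2)}[F]$ are diagonally similar for all $F$.

Products of entries around a cycle are invariant under diagonal similarity. By (c), the products of the entries of $T_1$ and of $T_2$ around any cycle of distinct points are equal. The same then holds for any closed walk with steps in $\cN$. In other words, the unimodular function $\chi=v_2/v_1$ on $\cN$ satisfies
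\[
\chi(m_1)\cdots\chi(m_N)=1\qquad\text{whenever }m_1+\dots+m_N=0 .
\]
Hence $\chi$ extends to a character of $\Gamma$, and then to a character of $\Lambda^*$. So $\chi(m)=e^{im\cdot a}$ for some $a\in\R^d$, and $V_2=V_1(\cdot+a)$.

Finally, suppose that both potentials are exceptional, with parameters $(\alpha_j,\beta_j)$ for the same generator $g$. Then $|\alpha_1|=|\alpha_2|$ and $|\beta_1|=|\beta_2|$. The minor on $\{0,g,2g\}$ determines
\[
\re\big(v(g)^2\,\overline{v(2g)}\big)=|\alpha|^2\re(\alpha\bar\beta).
\]
So $\alpha_2\bar\beta_2$ equals $\alpha_1\bar\beta_1$ or its conjugate. Inversion conjugates $\alpha$ and $\beta$, while translation multiplies both by the same arbitrary unimodular number. These operations take $(\alpha_1,\beta_1)$ to $(\alpha_2,\beta_2)$, which is \eqref{eq:equiv}. \qed

\appendix

\section{Absolute continuity of the spectrum}

The method of Thomas \cite{Thomas} also applies to the branched symbol. We record this as a complement to the Floquet--Bloch theory of \cite{XZ}.

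\begin{proposition}
For $d\geq2$, $0<\sigma<2$ and $V\in L^\infty(\R^d/\Lambda;\R)$, the spectrum of $H$ is purely absolutely continuous.
\end{proposition}

\begin{proof}
Fix $\eta\in\Lambda\setminus\{0\}$. Almost every real line parallel to $\eta$ misses $\Lambda^*$. On such a line the eigenvalues are given by countably many real analytic functions. Suppose that one of them is a constant $E$, and choose $\kappa$ on the line with $\kappa\cdot\eta\in\pi+2\pi\Z$. By \eqref{eq:thomas}, the half-line $\kappa+i\tau\eta$, $\tau\geq0$, misses $Q$. By analytic continuation its lift from the real sheet lies in $\F(E)$. This contradicts \eqref{eq:incl} and \eqref{eq:thomas} for large $\tau$.

So all these functions are nonconstant. By Fubini's theorem, the preimage of a null set under any band is a null set. Hence the spectral projection of $H$ on any null set vanishes.
\end{proof}

\end{document}
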